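# Conductors at the boundary of the Lubin–Tate curve: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wewers computed the Swan and discriminant conductors of supercuspidal types at the boundary of the Lubin–Tate tower of height two. He did so by determining the whole ramification filtration. We give a proof that does not compute this filtration. The product formula for the torsion points of a formal module reduces everything to one Newton polygon at level one. We also correct the statement in the ramified case.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\mathcal O$, maximal ideal $\mathfrak p=(\varpi)$, and residue field of order $q$. Put $K=\mathrm{GL}_2(\mathcal O)$ and $G_n=\mathrm{GL}_2(\mathcal O/\mathfrak p^n)$. Let $\mathfrak I=\left(\begin{smallmatrix}\mathcal O&\mathcal O\\ \mathfrak p&\mathcal O\end{smallmatrix}\right)$, and let $I=\mathfrak I^\times$ be the Iwahori subgroup. The Lubin–Tate tower of height two consists of étale $G_n$-torsors $X(\varpi^n)\to X(1)$ over the open unit disc. Write $X_0(\varpi)=X(\varpi^n)/I$.

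Let $\pi$ be an irreducible supercuspidal $\overline{\mathbb Q}_\ell$-representation of $\mathrm{GL}_2(F)$. There are two cases, according to whether its associated quadratic extension is unramified or ramified.

* If $\pi$ is *unramified*, it is compactly induced from $F^\times K$. Its $K$-type $\tau$ is the restriction of the inducing representation to $K$.
* If $\pi$ is *ramified*, it is compactly induced from the normalizer of $I$. Let $\sigma$ be the restriction of the inducing representation to $I$. The $K$-type is $\tau=\mathrm{Ind}_I^K\sigma$.

The *minimal level* of $\tau$ is the least $n\ge1$ such that some twist of $\tau$ by a character of the determinant factors through $G_n$.

Let $\mathcal F$ be the sheaf on $X(1)$ attached to $\tau$. In the ramified case, let $\mathcal F'$ be the sheaf on $X_0(\varpi)$ attached to $\sigma$. The numbers $\mathrm{sw}_{\mathcal F}(0)$ and $\delta_{\mathcal F}(0)$ are, by definition, the Swan and discriminant conductors of $\mathcal F$ at the unique end of $X(1)$. They involve no choice of centre for the disc.

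**Theorem.** *Let $n$ be the minimal level of $\tau$.*

*(a) If $\pi$ is unramified, then*
$$\mathrm{sw}_{\mathcal F}(0)=-(q+1)q^{n-1},\qquad \delta_{\mathcal F}(0)=(nq-n+1)q^{n-1}.$$

*(b) If $\pi$ is ramified, then at each of the two ends of $X_0(\varpi)$*
$$\mathrm{sw}(\mathcal F')=-(q+1)q^{n-2},\qquad \delta(\mathcal F')=(nq-q-n+2)q^{n-2},$$
*and on $X(1)$*
$$\mathrm{sw}_{\mathcal F}(0)=-(q+1)^2q^{n-2},\qquad \delta_{\mathcal F}(0)=\bigl(n(q^2-1)+2\bigr)q^{n-2}.$$

This is the main result of Wewers [W, Theorems 1.1, 4.3, 4.5], with two corrections in the ramified case. The ramified formulas of his Theorem 1.1 concern $\mathcal F'$, as in his Theorem 4.5, and not $\mathcal F$. Also, his factor $nq-q-n$ should be $nq-q-n+2$. Section 4 shows, independently of our proof, that the printed statement cannot hold.

### Previous work

The conductors come from the theories of Huber [H] and Ramero [R]. The only earlier computation of both conductors that I know is in [W]. It has five steps:

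1. Find the valuations of torsion points of all levels, by inductions with Newton polygons.
2. Factor $[\varpi^n]$ through the quotient by the canonical subgroup. Then determine the boundary field, using a tower of Eisenstein equations and an inseparable residue extension.
3. List the $2n-1$ lower ramification jumps and their groups.
4. Pass to the upper numbering and apply the break decomposition formula.
5. For the second end of $X_0(\varpi)$, use an automorphism constructed in another paper.

By Huber's Ogg–Shafarevich formula, the Swan conductor alone is equivalent to an Euler characteristic. That number is also accessible through the much deeper realization of the Jacquet–Langlands correspondence in the cohomology of the tower; see [S2].

### What is new

The proof below replaces these five steps with one identity: *the valuations of the $\varpi^m$-th division points of a nonzero torsion point $z$ add up to the valuation of $z$.* A count based on this identity gives the stabilizer of an end and a parameter there. The same identity sums the ramification function without evaluating its terms. Averaging a character over a group of order $q$ then gives both conductors at once, at every end. No lemma of [W] is used.

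Several ingredients have precedents. Using a torsion point as a parameter is Wewers's idea, and the conclusion of Lemma 1 is his. Canonical subgroups are due to Lubin [L]. Fargues [Fa] treats valuations of torsion points as a ramification filtration. The first case of Lemma 2 is the analogue of [Se, IV, Proposition 3]. Proposition 3 is a rank two version of the principle that the largest upper break is the different plus the largest lower break [Fo, §1].

## 2. Standard facts and definitions

We use three published results. All three are also inputs to the proof in [W].

**(A) The universal deformation** ([D, §4], [GH]). Let $\breve{\mathcal O}$ be the ring of integers of the completed maximal unramified extension of $F$. The universal formal $\mathcal O$-module of height two is defined over $A=\breve{\mathcal O}[[T]]$. In suitable coordinates, $[\varpi](Z)=\varpi Z+\cdots$ satisfies
$$[\varpi](Z)\equiv TZ^q \bmod (\varpi,Z^{q+1}),\qquad [\varpi](Z)\equiv Z^{q^2}\bmod(\varpi,T,Z^{q^2+1}).$$
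The roots of the Weierstrass polynomial of $[\varpi^n]$ are simple. Under the formal module law they form a free $\mathcal O/\mathfrak p^n$-module $W_n$ of rank two. The space $X(\varpi^n)$ is the torsor of bases of the $\varpi^n$-torsion.

**(B) The determinant** ([S1]). An element of $G_n$ that preserves a geometric connected component of $X(\varpi^n)$ has determinant $1$.

**(C) Types** ([K], [BH, Chapters 4–5]). After twisting $\pi$ by a character of the determinant, the following hold, where $n$ is the minimal level.

* In the unramified case, $\tau$ factors through $G_n$ and has dimension $(q-1)q^{n-1}$. It has no nonzero vector fixed by $\left(\begin{smallmatrix}1&\mathfrak p^{n-1}\\0&1\end{smallmatrix}\right)$.
* In the ramified case, $n\ge2$, and $\sigma$ is trivial on $1+\varpi^{n-1}\mathfrak I$ and has dimension $(q-1)q^{n-2}$. It has no nonzero vector fixed by $\left(\begin{smallmatrix}1&\mathfrak p^{n-2}\\0&1\end{smallmatrix}\right)$, and none fixed by $\left(\begin{smallmatrix}1&0\\ \mathfrak p^{n-1}&1\end{smallmatrix}\right)$.

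The appendix recalls how to read (C) off the usual construction.

**The boundary.** We recall the definitions of [W, §2] in additive notation. Let $\bar F$ be an algebraic closure of $\breve{\mathcal O}[1/\varpi]$, with valuation $v$ normalized by $v(\varpi)=1$. The end of $X(1)$ corresponds to the valuation
$$\nu\Bigl(\sum a_jT^j\Bigr)=\min_j\,(v(a_j),j)\in\mathbb Q\times\mathbb Z$$
on $L=\operatorname{Frac}(A\otimes_{\breve{\mathcal O}}\bar F)$. The order is lexicographic, and $\nu(\varpi)=(1,0)$, $\nu(T)=(0,1)$. Fix an extension of $\nu$ to an algebraic closure of $L$, with values in $\mathbb Q^2$.

The field $L_n=L(W_n)$ is the fraction field of the bounded functions on a geometric component of $X(\varpi^n)$. The ends of that component correspond to the extensions of $\nu|_L$ to $L_n$. Thus $\nu$ and a basis of $W_n$ determine an end $y$ of $X(\varpi^n)$. Its stabilizer $D_n\subset G_n$ is the decomposition group of $\nu$. All other ends are $G_n$-translates of $y$.

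The value group of $L_n$ contains $\mathbb Q\times\mathbb Z$ with some index $e_n$, so it equals $\mathbb Q\times\frac1{e_n}\mathbb Z$. The extension of henselizations has degree $|D_n|$, so
$$e_n\le |D_n|.$$
A *parameter* is an element $t\in L_n$ with the least positive value, namely $(0,1/e_n)$. Put
$$i_n(g)=\nu(gt-t)-\nu(t)\quad(1\ne g\in D_n),\qquad i_n(1)=0.$$
This does not depend on the parameter [H, Lemma 2.1]. Completing $L_n$, as in [W], changes neither the value group nor $i_n$.

**The conductors.** For a representation $V$ of a subgroup $H\subset D_n$, with character $\chi$, put
$$c_H(V)=\sum_{g\in H}i_n(g)\bigl(\chi(1)-\chi(g)\bigr)=(c_1,c_2),\qquad \delta=c_1,\quad \mathrm{sw}=\frac{e_n}{|H|}\,c_2. \tag{1}$$
Suppose $V$ is a representation of $J\subset G_n$, and take $H=J\cap D_n$. Then (1) gives the conductors of the associated sheaf on $X(\varpi^n)/J$ at the image of $y$. The other ends are treated by conjugating $J$ and $V$.

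Formula (1) is the character pairing of [W, §2.5], written out by Frobenius reciprocity. We take the sign for which $\delta\ge0$, as in the break formula and the theorems of [W].

## 3. The proof

### 3.1. Torsion points

Write $\oplus$, $\ominus$ and $[a]$ for the module operations on $W_n$. Power series are evaluated in the complete local ring $A[W_n]$, which is finite over $A$. The valuation $\nu$ is zero on its units and positive on its maximal ideal.

The series $Z_1\ominus Z_2$ is $Z_1-Z_2$ times a unit, so
$$\nu(w\ominus z)=\nu(w-z).$$
In particular, $\nu$ satisfies the ultrametric inequality for $\oplus$. Since $[a](Z)=Z(a+\cdots)$, we also have $\nu([a]w)\ge\nu(w)$. This inequality is strict if $a\in\mathfrak p$ and $w\neq0$.

By Weierstrass preparation, $[\varpi^m](Z)$ is $\prod_{w\in W_m}(Z-w)$ times a unit. Evaluate this at a preimage of a torsion point $z\ne0$, and also compare the coefficients of $Z$. This gives the **product formula**
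$$\sum_{[\varpi^m]w=z}\nu(w)=\nu(z),\qquad \sum_{0\ne w\in W_m}\nu(w)=(m,0). \tag{2}$$

By (A), the Newton polygon of the Weierstrass polynomial of $[\varpi]$ has vertices $(1,\nu(\varpi))$, $(q,\nu(T))$ and $(q^2,0)$. So $W_1$ has $q-1$ points of value $\alpha$ and $q^2-q$ points of value $\beta$, where
$$\alpha=\frac{(1,-1)}{q-1}\ >\ \beta=\frac{(0,1)}{q(q-1)}.$$

Let $C_n\subset W_n$ consist of $0$ and the points whose value has positive first coordinate. It is a $D_n$-stable submodule. The module $C_1$ has order $q$, and
$$\nu=\alpha\ \text{ on } C_1\smallsetminus\{0\},\qquad \nu<\alpha\ \text{ on } W_n\smallsetminus C_1. \tag{3}$$
Indeed, a point outside $W_1$ has smaller value than its nonzero multiples in $W_1$.

### 3.2. The stabilizer and a parameter

Choose $0\ne u_1\in C_1$ and $t_1\in W_1\smallsetminus C_1$. Choose successively $u_{n+1}$ and $t_{n+1}$ with $[\varpi]u_{n+1}=u_n$ and $[\varpi]t_{n+1}=t_n$. By the first coordinate of (2), we can take $u_n\in C_n$ for all $n$. We use the basis $(u_n,t_n)$ of $W_n$, and put
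$$B_n=\left\{\begin{pmatrix}d^{-1}&b\\0&d\end{pmatrix}\right\}\subset G_n,\qquad N_n=\begin{pmatrix}1&\mathfrak p^{n-1}/\mathfrak p^n\\0&1\end{pmatrix}.$$
Then $|B_n|=(q-1)q^{2n-1}$, and $N_n$ is a normal subgroup of $B_n$ of order $q$.

**Lemma 1.** *We have $D_n=B_n$ and $e_n=|B_n|$. The point $t_n$ is a parameter, of value $\beta/q^{2n-2}$.*

*Proof.* The $\varpi$-torsion of $C_n$ is $C_1$, which has order $q$. So $C_n$ is cyclic, and $u_n$ generates it. The group $D_n$ preserves $C_n$ and has determinant $1$ by (B). Hence $D_n\subset B_n$ and $e_n\le|D_n|\le|B_n|$.

The $q^{2n-2}$ solutions of $[\varpi^{n-1}]w=t_1$ lie in $L_n$ and have positive value. By (2),
$$\beta=\sum_w\nu(w)\ \ge\ q^{2n-2}\Bigl(0,\frac1{e_n}\Bigr)\ \ge\ q^{2n-2}\Bigl(0,\frac1{|B_n|}\Bigr)=\beta .$$
So equality holds throughout. Thus $e_n=|D_n|=|B_n|$, and every solution $w$ is a parameter. ∎

For $1\neq g=\left(\begin{smallmatrix}d^{-1}&b\\0&d\end{smallmatrix}\right)\in B_n$ we therefore have
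$$i_n(g)=\nu(gt_n\ominus t_n)-\nu(t_n),\qquad gt_n\ominus t_n=[b]u_n\oplus[d-1]t_n. \tag{4}$$

### 3.3. Summing over fibres

**Lemma 2.** *Let $1\le m\le n$ and $h\in B_m$. Summing over the fibre of $B_n\to B_m$ above $h$ gives*
$$\sum_{g\mapsto h}i_n(g)=\begin{cases}i_m(h),&h\ne1,\\ (n-m,0)+\nu(t_n)-\nu(t_m),&h=1.\end{cases}$$

*Proof.* As $g$ runs through the fibre, $(b,d)$ runs through all lifts of the corresponding entries of $h$. So $gt_n\ominus t_n$ runs once through the $q^{2(n-m)}$ solutions of
$$[\varpi^{n-m}]w=ht_m\ominus t_m.$$
Now apply (2) and (4), using $q^{2(n-m)}\nu(t_n)=\nu(t_m)$. When $h=1$, the term $g=1$, which corresponds to $w=0$, is omitted. ∎

In particular, the conductors (1) do not change when a representation of a subgroup of $B_m$ is inflated to its inverse image in $B_n$.

### 3.4. The conductor formula

**Proposition 3.** *Let $H\subset B_n$ be the inverse image of a subgroup $\bar H\subset B_1$, and assume $N_n\subset H$. Put $r=|\bar H\cap N_1|$. If $V$ is a representation of $H$ with $V^{N_n}=0$, then*
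$$c_H(V)=\dim V\cdot\bigl((n-1,0)+r(\alpha-\beta)\bigr).$$

*Proof.* By (4), the point $gt_n\ominus t_n$ lies in $C_1$ exactly when $g\in N_n$. Moving $g$ within its coset $gN_n$ changes this point by an element of $C_1$. So by (3), the function $i_n$ is constant on each coset other than $N_n$. On $N_n\smallsetminus\{1\}$ it equals $\alpha-\nu(t_n)$.

Since $V^{N_n}=0$, the character $\chi$ of $V$ sums to zero over every coset of $N_n$. Therefore
$$-\sum_{g\in H}i_n(g)\chi(g)=\bigl(\alpha-\nu(t_n)\bigr)\dim V.$$

At level one, $i_1$ equals $\alpha-\beta$ on $N_1\smallsetminus\{1\}$, and it equals $\beta-\beta=0$ outside $N_1$. So Lemma 2 with $m=1$ gives
$$\sum_{g\in H}i_n(g)=(n-1,0)+\nu(t_n)-\beta+(r-1)(\alpha-\beta).$$
Substitute these two sums into (1). ∎

Note that $\alpha-\beta=\bigl(\frac1{q-1},-\frac{q+1}{q(q-1)}\bigr)$. Put
$$\lambda_n=\Bigl(n+\frac1{q-1},\ -\frac{q+1}{q-1}\Bigr).$$
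We need two cases of the proposition. For $H=B_n$ we have $r=q$ and $e_n/|H|=1$. For $n\ge2$, let $B_n'\subset B_n$ be defined by $b\in\mathfrak p$. For $H=B_n'$ we have $r=1$ and $e_n/|H|=q$. So whenever $V^{N_n}=0$,
$$(\delta,\mathrm{sw})=\begin{cases}\dim V\cdot\lambda_n,&H=B_n,\\ \dim V\cdot\lambda_{n-1},&H=B_n'.\end{cases} \tag{5}$$

### 3.5. Proof of the Theorem

At every level, the stabilizers of the ends have determinant $1$. So twisting does not change the conductors, and we may assume that $\tau$ and $\sigma$ are as in (C).

**(a)** We have $\tau^{N_n}=0$. By (5),
$$(\delta,\mathrm{sw})=(q-1)q^{n-1}\lambda_n=\bigl((nq-n+1)q^{n-1},\ -(q+1)q^{n-1}\bigr).$$

**(b)** The group $B_n$ has two orbits on $K/I=\mathbb P^1(\mathbb F_q)$, represented by $1$ and $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So $X_0(\varpi)$ has two ends.

At the first end, the group is $B_n$ and the representation is $\sigma|_{B_n}$. By (C), this representation factors through $B_{n-1}$ and has no nonzero $N_{n-1}$-fixed vector. At the second end, the group is $B_n'$ and the representation is $\sigma^s(g)=\sigma(s^{-1}gs)$. By (C), it has no nonzero $N_n$-fixed vector.

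Apply the first line of (5) at level $n-1$, and the second line at level $n$. At both ends we get
$$(\delta,\mathrm{sw})=\dim\sigma\cdot\lambda_{n-1}=\bigl((nq-q-n+2)q^{n-2},\ -(q+1)q^{n-2}\bigr).$$

Finally, Mackey's formula gives
$$\tau|_{B_n}=\sigma|_{B_n}\oplus\mathrm{Ind}_{B_n'}^{B_n}\sigma^s.$$
The second summand has dimension $q\dim\sigma$. It has no nonzero $N_n$-fixed vector, because $N_n$ is normal in $B_n$ and contained in $B_n'$. By (5), the conductors of $\mathcal F$ are
$$(\delta,\mathrm{sw})=\dim\sigma\cdot(\lambda_{n-1}+q\lambda_n)=\bigl((n(q^2-1)+2)q^{n-2},\ -(q+1)^2q^{n-2}\bigr).\qquad∎$$

## 4. Why the printed ramified formulas need correcting

**The discriminant conductor.** The definition gives $i_n(g)=i_n(g^{-1})\ge0$. Viewing characters as complex valued, we get
$$c_H(V)=\sum_g i_n(g)\bigl(\chi(1)-\operatorname{Re}\chi(g)\bigr)\ge0$$
in the lexicographic order. So $\delta=0$ forces $\mathrm{sw}\ge0$. For $q=n=2$, the ramified formulas printed in [W] give $(\delta,\mathrm{sw})=(0,-3)$. No representation has these conductors.

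**The Swan conductor.** In the ramified case $\mathcal F$ has rank $(q^2-1)q^{n-2}$. The proof of [W, Corollary 4.6] finds its Euler characteristic, which is $\operatorname{rank}\mathcal F+\mathrm{sw}_{\mathcal F}(0)$, to be $-2(q+1)q^{n-2}$. This agrees with our value $\mathrm{sw}_{\mathcal F}(0)=-(q+1)^2q^{n-2}$, and not with the value in [W, Theorem 1.1]. The cohomological corollaries in [W] are unaffected by either correction.

## Appendix. Reading (C) off the construction of types

We use the description in [BH, Chapters 4–5]. In depth zero, $n=1$ and $\tau$ is a cuspidal representation of $\mathrm{GL}_2(\mathbb F_q)$. It has dimension $q-1$ and no nonzero $N_1$-fixed vector.

If no twist of $\pi$ has depth zero, then some twist contains a simple stratum $(\mathfrak A,k,\gamma)$. Write $(\mathfrak A,k)=(M_2(\mathcal O),n-1)$ in the unramified case and $(\mathfrak A,k)=(\mathfrak I,2n-3)$ in the ramified case, with $n\ge2$. Put $E=F[\gamma]$, $U^a=1+\operatorname{rad}(\mathfrak A)^a$ and $j=\lfloor(k+1)/2\rfloor$.

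The representation $\tau$, respectively $\sigma$, is induced from a representation of $\mathcal O_E^\times U^j$. The latter has dimension $1$ if $k$ is odd and dimension $q$ if $k$ is even. The index of $\mathcal O_E^\times U^j$ in $\mathfrak A^\times$ is $(q-1)q^{2j-1}$, respectively $(q-1)q^{j-1}$. This gives the dimensions in (C).

The group $U^{k+1}$ acts trivially. The group $U^k$ acts through the characters $1+x\mapsto\psi(\operatorname{tr}\gamma'x)$. Here $\gamma'$ runs over the $\mathfrak A^\times$-conjugates of $\gamma$, and $\psi$ is an additive character trivial on $\mathfrak p$ but not on $\mathcal O$.

In the unramified case, $\varpi^{n-1}\gamma'$ has irreducible characteristic polynomial modulo $\mathfrak p$, so its lower left entry is a unit. In the ramified case, $\varpi^{n-1}\gamma'$ generates $\operatorname{rad}(\mathfrak I)$, so its upper right entry is a unit and its lower left entry has valuation $1$. Hence each of these characters is nontrivial on each unipotent group listed for its case in (C). Those groups have determinant $1$, so no twist lowers the level of $\tau$. Thus $n$ is the minimal level.
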